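\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of Koszul self-duality for $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ching and Salvatore that the stable little $n$-discs operad and its Koszul dual agree, $O(n)$-equivariantly, up to an $n$-fold shift. The starting point is a weighted average of unit vectors, which defines an equivalence of operads from the Fulton-MacPherson operad, thickened by simplexes, to the little discs. A lemma on convex hulls then shows that the duality pairing respects composition and is triangular with respect to trees, with Alexander duality on the diagonal. The proof uses neither bar-cobar duality nor the homotopy theory of modules over an operad.
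\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the following result.

\begin{theorem}[Ching-Salvatore \cite{CS}] \label{thm:main}
Let $V$ be a finite-dimensional real normed vector space, with group of linear isometries $O(V)$, and let $\mathbf{E}_V = \Sigma^\infty_+ E_V$ be the reduced little $V$-discs operad in spectra. Then
\[ K\mathbf{E}_V \simeq \Sigma^{-V}\mathbf{E}_V \]
as operads of spectra with $O(V)$-action.
\end{theorem}

The Koszul dual $K$ is the Spanier-Whitehead dual of the operadic bar construction, and $\Sigma^{-V}$ is operadic desuspension. Both are recalled below, in the form used in \cite{CS}. As there, the symbol $\simeq$ stands for a zigzag of strict, equivariant operad maps, each of which is a stable equivalence in every arity once the action is forgotten. Euclidean $\R^n$ gives the little $n$-discs with their $O(n)$-action, and the $\ell^\infty$-norm gives the little $n$-cubes.

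\subsection*{Self-duality of \texorpdfstring{$E_n$}{En}-operads}

Koszul duality for operads goes back to Ginzburg and Kapranov \cite{GK}. Self-duality was proved for the homology of $E_n$ in characteristic zero by Getzler and Jones \cite{GJ}, and for its integral chains by Fresse \cite{Fresse}. The cooperad structure on the topological bar construction, which gives Theorem~\ref{thm:main} its meaning, is due to Salvatore \cite{SalThesis} and Ching \cite{Ching05}.

The proof in \cite{CS} pairs the Fulton-MacPherson operad $F_V$ with the bar construction on an operad $D_V$ of `restricted' little discs. It has three substantial parts. The flow of a vector field shows that $D_V$ is equivalent to $E_V$. An inductive calculation with barycentres shows that the pairing respects composition. Finally, the Quillen equivalence between operads and quasi-cooperads of \cite{Ching12} reduces the theorem to classical S-duality.

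Malin \cite{Malin} found a simpler argument, using Pontryagin-Thom collapse maps between compactified configuration spaces. It takes the Koszul dual to be the coendomorphism operad of the trivial right module, and relies on the homotopy theory of right modules in spectra. The $O(n)$-action is not part of the statement there, and a separate comparison is needed to return to the bar construction. An $\infty$-categorical treatment is announced in \cite[\S3]{ABH}.

\subsection*{Outline of the proof}

There are three steps. First, given distinct points $x_k \in V$ and positive weights $t_k$ with sum $1$, put
\begin{equation} \label{eq:intro} z_k = \sum_{l \neq k} t_l \, \frac{x_k - x_l}{|x_k - x_l|}. \end{equation}
The discs with centres $z_k$ and radii $t_k$ turn out to be disjoint and to lie in the unit disc. The formula involves only directions, so it extends to $F_V$. In Section~\ref{sec:FM} we check that it gives an equivalence of operads $F_V \times \Delta \to E_V$, where $\Delta$ is the operad of weights.

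Second, a point of $B(F_V \times \Delta)$ is a labelled tree $T$ with edge lengths, and it determines little discs by (\ref{eq:intro}). A further point $y \in F_V$, magnified according to the edge lengths, determines a tuple of points $b_k \in V$. The pairing records the positions of the points relative to the centres of the discs, and is trivial unless each point is in its own disc. Magnification can only enlarge convex hulls, and it follows in Section~\ref{sec:map} that the pairing is trivial unless every infinitesimal cluster of $y$ is an edge of $T$. This makes it compatible with the operad structures.

Third, the same vanishing statement says that the pairing is triangular when both variables are filtered by trees. Its diagonal entries are smash products of Alexander duality maps, so the five lemma finishes the proof in Section~\ref{sec:proof}.

\subsection*{Relation to earlier work}

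The operads $R_V$ and $S_V$, the use of a quotient $\bar{S}_V$, and the formula for the pairing in Definition~\ref{def:alpha} are taken from \cite{CS}, with small changes of normalization. So are the ideas of proving vanishing by convexity and of ending with Alexander duality. We prove what we need about these objects, and use no result of \cite{CS}.

The simplification comes from Proposition~\ref{prop:zeta}, Lemma~\ref{lem:hull} and the filtration in Theorem~\ref{thm:duality}, which replace the three parts of the original proof listed above. The expression (\ref{eq:intro}) and its monotonicity are familiar in multivariate statistics, where it is called the spatial rank \cite{Chaudhuri,MO}. We have not seen it used as a map of operads. Other equivalences between $F_V$ and $E_V$ are due to Salvatore \cite{Sal01} and Hoefel \cite{Hoefel}. We do not treat the further results of \cite{CS} on the maps $E_n \to E_{n+m}$, or those of \cite{Malin} on framed manifolds.

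\subsection*{Conventions}

Operads and cooperads are reduced, so their terms are indexed by finite sets $I$ with $|I| \geq 2$. For $i \in I$ we write $I \cup_i J = (I - \{i\}) \amalg J$, and $\pi: I \cup_i J \to I$ is the map collapsing $J$ to $i$. The structure maps are $\circ_i : P(I) \times P(J) \to P(I \cup_i J)$ for an operad, and $\nu_i : Q(I \cup_i J) \to Q(I) \wedge Q(J)$ for a cooperad of pointed spaces.

Spaces are compactly generated, and $X^+$ denotes a one-point compactification. Spectra are the $S$-modules of \cite{EKMM}, with unit $\mathbf{S}$. All of these are fibrant, so the mapping spectrum $\Map(X,\mathbf{Z})$ has the correct homotopy type for any pointed space $X$ of CW type. If $Q$ is a cooperad of pointed spaces and $\mathbf{P}$ is an operad of spectra, the termwise mapping spectra form an operad $\Map(Q,\mathbf{P})$.

For $V = 0$ the spaces $E_V(I)$ are empty and the theorem is trivial, so we assume $V \neq 0$. Every operad, cooperad and pairing below is given by formulas that commute with bijections of finite sets and with linear isometries of $V$. This accounts for all of the equivariance.

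\section{The disc, simplex and sphere operads} \label{sec:spheres}

For $(x,t) \in V^I \times (0,\infty)^I$, the \emph{$k$-th disc} of $(x,t)$ is the open disc with centre $x_k$ and radius $t_k$. The spaces $V^I \times (0,\infty)^I$ form an operad, in which $(x,t) \circ_i (x',t') = (w,s)$ is given by
\begin{equation} \label{eq:comp}
(w_k,s_k) = \begin{cases} (x_k,\, t_k) & \text{if $k \notin J$}; \\ (x_i + t_i x'_k,\; t_i t'_k) & \text{if $k \in J$}. \end{cases}
\end{equation}
For $e \subseteq I$ we write $t_e = \sum_{k \in e} t_k$, and we put $\diam x = \max_{k,l} |x_k - x_l|$.

\begin{definition}
The \emph{little $V$-discs operad} $E_V$ is the suboperad cut out by the conditions $|x_k| \leq 1 - t_k$ and $|x_k - x_l| \geq t_k + t_l$ for $k \neq l$. These say that the discs lie in the unit disc and are disjoint.
\end{definition}

Let $C_V(I) \subseteq V^I$ be the space of configurations of distinct points. Recall that the map $E_V(I) \to C_V(I)$ which records the centres is a homotopy equivalence \cite{May}. (For given centres in the open unit disc, the admissible radii form a convex set, in which a point can be chosen continuously.)

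\begin{definition}[\cite{AK,CS}]
The \emph{simplex} and \emph{barycentre} operads have terms
\[ \Delta(I) = \{ t \in (0,\infty)^I \mid t_I = 1 \}, \qquad R_V(I) = \{ (x,t) \in V^I \times \Delta(I) \mid \textstyle\sum_k t_k x_k = 0 \}, \]
and composition given by (\ref{eq:comp}).
\end{definition}

Reducing $x$ modulo translation identifies $R_V(I)$ with the trivial vector bundle $V^I/V \times \Delta(I)$. A subscript $t$ will denote the fibre over $t \in \Delta(I)$.

The composition maps of $\Delta$ are homeomorphisms, and those of $R_V$ are isomorphisms of vector bundles covering them. Indeed, (\ref{eq:comp}) is linear in $(x,x')$, and it is inverted by
\[ t_i = s_J, \qquad t'_j = \frac{s_j}{t_i}, \qquad x_i = \sum_{j \in J} t'_j w_j, \qquad x'_j = \frac{w_j - x_i}{t_i}. \]

\begin{definition}[\cite{CS}]
Let $S_V(I) \cong (V^I/V)^+ \wedge \Delta(I)_+$ be the Thom space of $R_V(I)$. These spaces form an operad whose composition maps are homeomorphisms, and the inverse homeomorphisms make $S_V$ a cooperad. The \emph{$V$-desuspension} of an operad of spectra $\mathbf{P}$ is
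\[ \Sigma^{-V}\mathbf{P} = \Map(S_V,\mathbf{P}). \]
\end{definition}

Our pairing takes values in the quotient of $S_V$ that sees only a neighbourhood of the zero section.

\begin{definition}
Put
\[ N_V(I) = \{ (x,t) \in R_V(I) \mid \diam x < \min_k t_k \}, \qquad \bar{S}_V(I) = S_V(I)/(S_V(I) - N_V(I)), \]
and let $q : S_V(I) \to \bar{S}_V(I)$ be the quotient map.
\end{definition}

Since the origin is in the convex hull of the points $x_k$, we have
\begin{equation} \label{eq:small} |x_k| < t_k \quad \text{for all $(x,t) \in N_V(I)$ and $k \in I$}. \end{equation}

\begin{lemma} \label{lem:sphere}
The spaces $\bar{S}_V(I)$ form an operad, and $q$ is a map of operads and a termwise homotopy equivalence. The inclusion of the sphere $\bar{S}_V(I)_t = (N_V(I)_t)^+$ in $\bar{S}_V(I)$ is a homotopy equivalence, as is each composition map
\[ \bar{S}_V(I)_t \wedge \bar{S}_V(J)_{t'} \to \bar{S}_V(I \cup_i J)_{t \circ_i t'}. \]
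\end{lemma}
\begin{proof}
Suppose that $(w,s) = (x,t) \circ_i (x',t')$ lies in $N_V(I \cup_i J)$. The points of $x$ are in the convex hull of those of $w$, so $\diam x \leq \diam w < \min s \leq \min t$. Also $t_i \diam x' \leq \diam w < \min s \leq t_i \min t'$. Thus both factors lie in $N_V$, and composition descends to $\bar{S}_V$.

The fibre $N_V(I)_t$ is the open unit ball of a norm on $R_V(I)_t$ that depends continuously on $t$. Radial rescaling therefore deforms $q$, fibre by fibre, into a homeomorphism. The remaining claims follow from the corresponding facts for $S_V$.
\end{proof}

\section{Trees and the bar construction} \label{sec:bar}

\begin{definition}
An \emph{$I$-labelled tree} is a set $T$ of nonempty subsets of $I$, called \emph{edges}, which contains the \emph{root} $I$ and all the \emph{leaves} $\{k\}$, and in which any two members are nested or disjoint. An edge that is neither the root nor a leaf is \emph{internal}, and the tree with no internal edges is the \emph{corolla}.

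Write $E(T)$ for the set of non-leaf edges. For $e \in E(T)$, let $I_e$ be the set of \emph{incoming edges} of $e$, meaning the maximal edges properly contained in $e$. They partition $e$. For an operad $P$ of spaces put $P(T) = \prod_{e \in E(T)} P(I_e)$, so that composition gives a map $P(T) \to P(I)$.
\end{definition}

An $(I \cup_i J)$-labelled tree has $J$ as an edge exactly when it is obtained by \emph{grafting} a $J$-labelled tree $T'$ onto an $I$-labelled tree $T$. We then denote it by $T \cup_i T'$. Its non-leaf edges are those of $T'$ together with the sets $\pi^{-1}(e)$ for $e \in E(T)$.

\begin{definition}[\cite{SalThesis,Ching05}] \label{def:bar}
Let $\bar{w}(T)$ be the space $[0,\infty]^{E(T)}$ of \emph{edge lengths} $r$, with the points at which $r_I = 0$ or some $r_e = \infty$ collapsed to a basepoint. The \emph{bar construction} $BP(I)$ is the quotient of $\bigvee_T \bar{w}(T) \wedge P(T)_+$ in which an internal edge of length $0$ may be deleted, by composing the two labels that it joins. We write its points as $[T,r,g]$ with $g \in P(T)$.

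The cooperad structure map $\nu_i: BP(I \cup_i J) \to BP(I) \wedge BP(J)$ is given by
\[ [T \cup_i T', (r,r'), (g,g')] \mapsto [T,r,g] \wedge [T',r',g'], \]
and sends trees not having $J$ as an edge to the basepoint.
\end{definition}

List the $I$-labelled trees as $T_1,\dots,T_M$, in non-decreasing order of their number of edges. Then $T_p \subseteq T_{p'}$ implies $p \leq p'$. Let $B_pP(I) \subseteq BP(I)$ be the subspace of points represented using $T_1,\dots,T_p$, with $B_0P(I) = *$.

The space $B_pP(I)$ is obtained from $B_{p-1}P(I)$ by attaching $\bar{w}(T_p) \wedge P(T_p)_+$ along the subspace where some internal edge has length $0$. So the inclusion is a cofibration, and
\begin{equation} \label{eq:layers} B_pP(I)/B_{p-1}P(I) \cong \bigwedge_{e \in E(T_p)} S^1 \wedge P(I_e)_+, \qquad \text{where } S^1 = (0,\infty)^+. \end{equation}
By the gluing lemma, $B$ preserves termwise homotopy equivalences.

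\begin{definition}
If the terms of $P$ have the homotopy type of finite complexes, the \emph{Koszul dual} of $\mathbf{P} = \Sigma^\infty_+P$ is the operad $K\mathbf{P} = \Map(BP,\mathbf{S})$.
\end{definition}

\begin{remark}
One may prefer to pass first to a cofibrant replacement $\mathbf{P}' \to \mathbf{P}$. The resulting map of cooperads $B\mathbf{P}' \to \Sigma^\infty BP$ is an equivalence on the quotients (\ref{eq:layers}), so its dual is an equivalence of operads and the two definitions agree.
\end{remark}

\section{From the Fulton-MacPherson operad to little discs} \label{sec:FM}

\begin{definition}
For each $e \subseteq I$ with $|e| \geq 2$, the non-constant tuples in $V^e$, modulo translation and positive scaling, form a sphere. Restriction of tuples maps $C_V(I)$ to the product of these spheres, and the \emph{Fulton-MacPherson space} $F_V(I)$ is the closure of the image. We write its points as $y = (y(e))_e$. The operad structure is
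\begin{equation} \label{eq:FMcomp} (y \circ_i y')(e) = \begin{cases} y'(e) & \text{if $e \subseteq J$}; \\ y(\pi(e)) \circ \pi & \text{otherwise}. \end{cases} \end{equation}
A \emph{cluster} of $y \in F_V(I)$ is a set $J \subseteq I$ with $|J| \geq 2$ such that $y(e)$ is constant on $J$ for every $e \supsetneq J$. In particular, $I$ is always a cluster.
\end{definition}

The following condition is closed and holds for configurations, so it holds throughout $F_V(I)$:
\begin{equation} \label{eq:restrict} \text{for $c \subseteq e$, the tuple $y(e)|_c$ is a translate of a non-negative multiple of $y(c)$.} \end{equation}
We also use the standard description of the strata, for which see \cite{AS,GJ,Gaiffi,Sinha}.

\begin{theorem} \label{thm:FM}
The space $F_V(I)$ is a compact smooth manifold with corners. Its interior $\mathring{F}_V(I)$ is $C_V(I)$ modulo translation and positive scaling. The clusters of a point $y$, together with the singletons, form a tree $T(y)$. For each tree $T$, composition identifies $F_V(T)$ with the closed face $\{y \mid T(y) \supseteq T\}$, and $\prod_{e \in E(T)} \mathring{F}_V(I_e)$ with the stratum $\{y \mid T(y) = T\}$.
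\end{theorem}

Consequently $C_V(I) \to F_V(I)$ is a homotopy equivalence, and $F_V(I)$ has a finite triangulation in which the faces are subcomplexes.

\begin{definition}
For $u \in F_V(I)$ and $k \neq l$, let $u_{kl} \in V$ be the unit vector in the direction of $u(\{k,l\})_k - u(\{k,l\})_l$, and put $u_{kk} = 0$. For $t \in \Delta(I)$, define $z = z(u,t) \in V^I$ by
\[ z_k = \sum_{l \in I} t_l \, u_{kl}. \]
\end{definition}

\begin{example}
For $V = \R$, the discs of $(z,t)$ are intervals of lengths $2t_k$, laid end to end across $[-1,1]$ in the order given by $u$.
\end{example}

\begin{proposition} \label{prop:zeta}
The formula $\zeta(u,t) = (z(u,t),t)$ defines a map of operads
\[ \zeta : F_V \times \Delta \to E_V \]
which takes values in $R_V$ and is a termwise homotopy equivalence. Moreover, for each $t$, the map $z(-,t): F_V(I) \to C_V(I)$ is a homotopy equivalence.
\end{proposition}
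\begin{proof}
Since $u_{kl} = -u_{lk}$, we have $\sum_k t_k z_k = 0$. The triangle inequality gives $|z_k| \leq 1 - t_k$.

Next we show that $|z_k - z_l| \geq t_k + t_l$ for $k \neq l$. By continuity we may assume that $u$ comes from a configuration $x$. Choose a linear functional $\xi$ of norm $1$ with $\xi(u_{kl}) = 1$. For $m \neq k,l$, put $v = x_k - x_m$ and $w = x_l - x_m$. Then $\xi(v - w) = |v - w|$, so
\[ |w|\,\xi(v) - |v|\,\xi(w) = |w|\,|v - w| - (|v| - |w|)\,\xi(w) \geq 0. \]
Dividing by $|v||w|$ gives $\xi(u_{km}) \geq \xi(u_{lm})$. Hence
\begin{equation} \label{eq:sep} \xi(z_k - z_l) = t_k + t_l + \sum_{m \neq k,l} t_m \, \xi(u_{km} - u_{lm}) \geq t_k + t_l, \end{equation}
and $\zeta$ lands in $E_V$.

By (\ref{eq:FMcomp}), the direction $(u \circ_i u')_{kl}$ is $u'_{kl}$ if $k,l \in J$, and is $u_{\pi(k)\pi(l)}$ otherwise. So the $k$-th entry of $z(u \circ_i u', t \circ_i t')$ is $z(u,t)_k$ for $k \notin J$, and $z(u,t)_i + t_i z(u',t')_k$ for $k \in J$. This is (\ref{eq:comp}), so $\zeta$ is a map of operads.

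Finally, the functional $\xi$ in (\ref{eq:sep}) is positive on both $x_k - x_l$ and $z_k - z_l$, so the straight line from $x$ to $z$ stays in $C_V(I)$. Thus the composite of $C_V(I) \to F_V(I)$ with $z(-,t)$ is homotopic to the identity, and $z(-,t)$ is a homotopy equivalence. So is $\zeta$, because $\Delta(I)$ is contractible and the centre map $E_V(I) \to C_V(I)$ is a homotopy equivalence.
\end{proof}

From now on we write $G_V = F_V \times \Delta$. Composition identifies $\Delta(T)$ with $\Delta(I)$ for every tree $T$, so
\begin{equation} \label{eq:BG} G_V(T) = F_V(T) \times \Delta(I) \subseteq G_V(I), \qquad BG_V(I) \cong BF_V(I) \wedge \Delta(I)_+. \end{equation}

\section{The duality pairing} \label{sec:map}

We now construct maps $F_V(I)_+ \wedge BG_V(I) \to \bar{S}_V(I)$. When $y \in F_V(I)$ and $t \in \Delta(I)$ are given, we let $y(e)$ denote the unique representative with
\[ \diam y(e) = 1, \qquad \sum_{k \in e} t_k \, y(e)_k = 0. \]
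Extending by zero outside $e$, we regard it as a vector in $R_V(I)_t$.

\begin{definition} \label{def:alpha}
For an $I$-labelled tree $T$, finite edge lengths $r \in [0,\infty)^{E(T)}$, and points $y \in F_V(I)$ and $(u,t) \in G_V(T)$, put
\[ b = \sum_{e \in E(T)} t_e r_e \, y(e), \qquad \alpha_T(y,r,u,t) = (z(u,t) - b,\; t) \in R_V(I). \]
\end{definition}

\begin{example}
For $|I| = 2$, both $u$ and $y$ are unit vectors in $V$. After identifying $R_V(I)_t$ with $V$ by $x \mapsto x_1 - x_2$, the formula reads $u - ry$. This gives the usual duality between the unit sphere and the one-point compactification of $V - \{0\}$.
\end{example}

\begin{lemma} \label{lem:mult}
For finite edge lengths we have, in the operad $R_V$,
\[ \alpha_{T \cup_i T'}\big(y \circ_i y',\, (r,r'),\, u \circ_i u',\, t \circ_i t'\big) = \alpha_T(y,r,u,t) \circ_i \alpha_{T'}(y',r',u',t'). \]
\end{lemma}
\begin{proof}
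Composition in $R_V$ is fibrewise linear and $\zeta$ is a map of operads, so only the term $b$ needs checking. Write $b$ and $b'$ for the sums belonging to the two factors on the right, and form the corresponding sum on the left.

An edge $\pi^{-1}(e)$ with $e \in E(T)$ has total weight $t_e$ and normalized tuple $y(e) \circ \pi$. These edges contribute $b \circ \pi$. An edge $e \in E(T')$ has total weight $t_i t'_e$ and normalized tuple $y'(e)$. These edges contribute $t_i b'$, supported on $J$. The total is the composite prescribed by (\ref{eq:comp}).
\end{proof}

We think of $b$ as built by adding one term at a time, starting at the root. Each addition dilates a group of points about its barycentre, and so can only enlarge its convex hull. The next lemma makes this precise. For an edge $c$ of $T$, let $H(c) \subseteq V$ be the convex hull of $\{b_k \mid k \in c\}$. For $e \in E(T)$, put
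\[ b^e = \sum_{d \in E(T),\; d \supseteq e} t_d r_d \, y(d). \]

\begin{lemma} \label{lem:hull}
If $c$ is an incoming edge of $e$, then $b^e_k \in H(c)$ for every $k \in c$. Consequently $\diam b \geq t_e r_e$ for every $e \in E(T)$.
\end{lemma}
\begin{proof}
We use induction on $|c|$. If $c = \{k\}$, then $b^e_k = b_k$. Otherwise (\ref{eq:restrict}) provides $v \in V$ and $\lambda \geq 0$ such that, for all $k \in c$,
\[ b^e_k = v + \lambda\, y(c)_k, \qquad b^c_k = v + (\lambda + t_c r_c)\, y(c)_k. \]
By the inductive hypothesis for the incoming edges of $c$, all these points $b^c_k$ lie in $H(c)$. So does their weighted barycentre, which is $v$. The point $b^e_k$ is on the segment from $v$ to $b^c_k$, so it too lies in $H(c)$.

For the last claim, (\ref{eq:restrict}) shows that $b^e|_e$ is a translate of $\mu\, y(e)$ for some $\mu \geq t_e r_e$. Its points lie in $H(e)$, so $\diam b \geq \mu$.
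\end{proof}

\begin{lemma} \label{lem:vanish}
If $\alpha_T(y,r,u,t) \in N_V(I)$, then every cluster $J$ of $y$ is an edge of $T$ with $r_J > 0$.
\end{lemma}
\begin{proof}
Suppose this fails for $J$, and let $e$ be the smallest edge of $T$ containing $J$. Then there are $k,l \in J$ lying in different incoming edges $c,c'$ of $e$. Each edge $d \supseteq e$ either contains $J$ properly, in which case $y(d)_k = y(d)_l$, or equals $J$, in which case $r_d = 0$. Hence $b^e_k = b^e_l$. By Lemma~\ref{lem:hull}, $H(c)$ and $H(c')$ have a point in common.

On the other hand, (\ref{eq:small}) says that each $b_m$ lies in the $m$-th disc of $\zeta(u,t)$. Since $\zeta$ is a map of operads, $\zeta(u,t)$ is in the image of $E_V(T) \to E_V(I)$. So the discs labelled by $c$ lie in one open disc, and those labelled by $c'$ lie in another, disjoint from the first. These two discs are convex, so they contain $H(c)$ and $H(c')$ respectively. This is a contradiction.
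\end{proof}

\begin{proposition} \label{prop:alpha}
The maps $q \circ \alpha_T$ induce continuous maps
\[ \alpha : F_V(I)_+ \wedge BG_V(I) \to \bar{S}_V(I), \]
whose adjoints form a map of operads
\[ \alpha^{\#} : \Sigma^\infty_+ F_V \to \Map(BG_V, \Sigma^\infty \bar{S}_V). \]
\end{proposition}
\begin{proof}
Extend $\alpha_T$ to a function into $S_V(I)$ by giving it the value $*$ when some $r_e = \infty$. Lemma~\ref{lem:hull} gives $\diam(z - b) \geq t_e r_e - 2$ for every $e \in E(T)$, so this extension is continuous. Lemma~\ref{lem:vanish}, applied to the cluster $I$, shows that $q \circ \alpha_T$ takes the value $*$ when $r_I = 0$. Deleting an internal edge of length $0$ changes neither $z$ nor $b$. Thus $\alpha$ is well defined and continuous.

It remains to show, for $y \in F_V(I)$, $y' \in F_V(J)$ and $\beta \in BG_V(I \cup_i J)$ with $\nu_i(\beta) = \beta_1 \wedge \beta_2$, that
\[ \alpha(y \circ_i y', \beta) = \alpha(y,\beta_1) \circ_i \alpha(y',\beta_2). \]
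We may assume that $\beta$ is represented by a tree with finite edge lengths. If $J$ is an edge of that tree, the equation follows from Lemma~\ref{lem:mult}, since $q$ is a map of operads. If not, the right-hand side is $*$ by the definition of $\nu_i$. The left-hand side is $*$ by Lemma~\ref{lem:vanish}, because $J$ is a cluster of $y \circ_i y'$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

Let $X$ and $Y$ have the homotopy types of finite pointed complexes, and let $Z$ have that of $S^m$. A map $X \wedge Y \to Z$ is a \emph{duality} if its adjoint $\Sigma^\infty X \to \Map(Y,\Sigma^\infty Z)$ is a stable equivalence. We use the following standard facts \cite{Spanier59,DP}. The condition is symmetric in $X$ and $Y$, and is unaffected by moving a factor $S^1$ from one to the other. Smash products of dualities are dualities. A map is a duality if and only if slant product with the pullback of a generator of $\tilde{H}^m(Z)$ gives isomorphisms $\tilde{H}_j(X) \to \tilde{H}^{m-j}(Y)$ for all $j$, with integer coefficients.

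We also need Alexander duality in its classical form.

\begin{theorem}[{\cite[6.2.17]{Spanier}}] \label{thm:alexander}
Let $W$ be an $m$-dimensional real vector space, let $A$ be a subpolyhedron of the sphere $W^+$ containing $\infty$, and put $U = W^+ - A$. Pull back a generator of $H^m(W^+, W^+ - 0)$ along
\[ U \times (W^+,A) \to (W^+, W^+ - 0); \qquad (x',x) \mapsto x' - x. \]
Slant product with the resulting class gives isomorphisms $H_j(U) \cong H^{m-j}(W^+,A)$ for all $j$.
\end{theorem}

We first treat the corolla. For this tree and $t \in \Delta(I)$, Lemma~\ref{lem:vanish} shows that the pairing is trivial whenever $y$ is in the boundary of $F_V(I)$. It therefore induces a map
\[ \delta_t : \mathring{F}_V(I)^+ \wedge \big(S^1 \wedge F_V(I)_+\big) \to \bar{S}_V(I)_t; \qquad (y,r,u) \mapsto z(u,t) - r\,y(I). \]

\begin{lemma} \label{lem:corolla}
The map $\delta_t$ is a duality.
\end{lemma}
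\begin{proof}
Put $W = R_V(I)_t$ and $U = W \cap C_V(I)$. The complement $A$ of $U$ in $W^+$ is a finite union of compactified linear subspaces, hence a subpolyhedron. The map $(y,r) \mapsto r\,y(I)$ is a homeomorphism $\mathring{F}_V(I) \times (0,\infty) \cong U$. After moving $S^1$ across and exchanging the variables, $\delta_t$ thus becomes
\[ F_V(I)_+ \wedge W^+/A \to W^+/(W^+ - N_V(I)_t); \qquad (u,x) \mapsto z(u,t) - x. \]
The associated slant product is the map on homology induced by $z(-,t) : F_V(I) \to U$, followed by the isomorphism of Theorem~\ref{thm:alexander}. Since $C_V(I) \cong V \times U$, Proposition~\ref{prop:zeta} shows that $z(-,t)$ is a homotopy equivalence to $U$.
\end{proof}

\begin{theorem} \label{thm:duality}
For every $I$, the map $\alpha : F_V(I)_+ \wedge BG_V(I) \to \bar{S}_V(I)$ is a duality. Hence $\alpha^{\#}$ is an equivalence of operads.
\end{theorem}
\begin{proof}
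Fix $t \in \Delta(I)$. By (\ref{eq:BG}) and Lemma~\ref{lem:sphere}, it is enough to prove that the restriction
\[ F_V(I)_+ \wedge BF_V(I) \to \bar{S}_V(I)_t \]
of $\alpha$ to the fibres over $t$ is a duality. Put $Y = BF_V(I)$ and $\mathbf{Z} = \Sigma^\infty \bar{S}_V(I)_t$. With the trees ordered as in Section~\ref{sec:bar}, set
\[ X_p = \{ y \in F_V(I) \mid T(y) \in \{T_p,\dots,T_M\} \}_+, \qquad Y_p = B_pF_V(I). \]
By Theorem~\ref{thm:FM}, the spaces $F_V(I)_+ = X_1 \supseteq \dots \supseteq X_{M+1} = *$ are subcomplexes, and
\[ X_p/X_{p+1} \cong \bigwedge_{e \in E(T_p)} \mathring{F}_V(I_e)^+. \]

By Lemma~\ref{lem:vanish}, a point $y$ pairs trivially with $[T,r,u]$ unless $T(y) \subseteq T$. So the pairing vanishes on $X_{p+1} \wedge Y_p$ for each $p$, and we obtain a commutative diagram
\[ \begin{CD}
\Sigma^\infty X_{p+1} @>>> \Sigma^\infty X_p @>>> \Sigma^\infty (X_p/X_{p+1}) \\
@VVV @VVV @VVV \\
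\Map(Y/Y_p,\mathbf{Z}) @>>> \Map(Y/Y_{p-1},\mathbf{Z}) @>>> \Map(Y_p/Y_{p-1},\mathbf{Z})
\end{CD} \]
whose top row is a cofibre sequence and whose bottom row is a fibre sequence.

Let $(t^e)_{e \in E(T_p)}$ correspond to $t$ under $\Delta(T_p) \cong \Delta(I)$. By (\ref{eq:layers}) and repeated use of Lemma~\ref{lem:mult}, the right-hand vertical map is adjoint to the smash product of the maps $\delta_{t^e}$, followed by the composition map
\[ \bigwedge_{e \in E(T_p)} \bar{S}_V(I_e)_{t^e} \to \bar{S}_V(I)_t. \]
The former is a duality by Lemma~\ref{lem:corolla}, and the latter is a homotopy equivalence by Lemma~\ref{lem:sphere}. So the right-hand vertical map is a stable equivalence for every $p$.

For $p = M$ both terms on the left are trivial. By the five lemma and downward induction, the middle vertical map is a stable equivalence for every $p$. The case $p = 1$ is the claim.
\end{proof}

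\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the following zigzag of $O(V)$-equivariant maps of operads:
\begin{align*}
K\mathbf{E}_V &\longrightarrow \Map(BG_V,\mathbf{S}) && \text{induced by $\zeta$} \\
&\longrightarrow \Sigma^{-V}\Map(BG_V, \Sigma^\infty \bar{S}_V) && \text{given by smashing with $q$} \\
&\longleftarrow \Sigma^{-V}\Sigma^\infty_+ F_V && \text{induced by $\alpha^{\#}$} \\
&\longleftarrow \Sigma^{-V}\Sigma^\infty_+ G_V && \text{induced by the projection} \\
&\longrightarrow \Sigma^{-V}\mathbf{E}_V && \text{induced by $\zeta$}.
\end{align*}
The first and last maps are equivalences by Proposition~\ref{prop:zeta}, since $B$ preserves termwise homotopy equivalences.

The second map is obtained by applying $\Map(BG_V(I),-)$ to the maps
\[ \mathbf{S} \to \Map(S_V(I),\Sigma^\infty \bar{S}_V(I)) \]
adjoint to $q$. These respect composition because $q$ is a map of operads and the cooperad structure of $S_V$ is inverse to its operad structure. They are equivalences by Lemma~\ref{lem:sphere}, since $S_V(I)$ has the homotopy type of a sphere.

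The third map is an equivalence by Theorem~\ref{thm:duality}, and the fourth is one because each $\Delta(I)$ is contractible.
\end{proof}

\end{document}
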